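# Thin stirring rods produce more topological entropy than their braid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The braid traced by the rods of a viscous mixer bounds the topological entropy of the flow from below. Simulations by Tumasz and Thiffeault suggest that the bound is nearly sharp when the dominant Burau eigenvalue is positive, and poor when it is negative. We prove a second lower bound, for Stokes flow with thin rods, which counts how often a rod crosses the trails left by earlier rods. For every three-rod mixer $\sigma_1^k\sigma_2^{-\ell}$ with $k\ell\ne0$, of either sign, it is strictly larger than the braid entropy. It grows linearly in $|k|+|\ell|$, while the braid entropy grows logarithmically. For $\sigma_1\sigma_2^{-1}$ the gap exceeds 13%.

*Keywords:* fluid stirring; topological entropy; braids; Stokes flow

## 1. Introduction

Boyland, Aref and Stremler [1] showed that the braid formed by stirring rods forces a minimum rate of stretching on the surrounding fluid. Later work has treated the design of rod motions [2–4], the effect of inertia [5], and periodic orbits that act as 'ghost rods' [6]. Periodic orbits can in principle account for all of the entropy [7, 8], but in a given mixer they are usually found numerically.

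Boyland asked why the bound from the rods alone is so accurate for the braid $\sigma_1\sigma_2^{-1}$. Tumasz and Thiffeault [9] measured a gap of 3% for this braid, and gaps of 25–40% for pseudo-Anosov 3-braids with a negative Burau eigenvalue. They proposed the sign as a predictor, while noting that it could not be a complete explanation. They attributed the extra entropy to *secondary folding*, meaning folds that the braid does not require. For linked twist maps they proved that such folds occur in the negative case, but not that they add entropy [10]. We know of no earlier proof of a gap for a pseudo-Anosov Stokes mixer.

Here we prove that the entire three-rod family of [9] has a gap when the rods are thin. This confirms the predicted gap for the negative sign. It also shows that a positive sign does not keep the gap small. A thin rod leaves most of the fluid almost at rest, so the material lines behind it are not pulled tight, and a later rod that crosses them picks them up again.

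Several ingredients have precedents. An orbit that is dropped by a rod and later collected again was observed numerically in [6]. Dowdall [11] bounded the dilatation of point-pushing maps by counting crossings of the pushing curve. The drift integral that locates our crossings is a Melnikov function, and Rom-Kedar [12] used such functions to estimate the entropy of homoclinic tangles.

## 2. Thin-rod mixers

The container is the unit disc in $\mathbb C$. It holds $n$ circular rods of radius $r$. Their centres start at *nodes* on the real axis, spaced $2a$ apart and symmetric about $0$, with $(n-1)a<1$. Let $C_i$ be the circle of radius $a$ through nodes $i$ and $i+1$, and let $c_i$ be its centre.

As in [9], the generator $\sigma_i$ moves the rods at these two nodes clockwise through half of $C_i$, and words are read from left to right. Each generator takes unit time, at constant speed, and the rods do not spin. The fluid obeys the Stokes equations with no slip on the rods and the wall.

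One period gives a $C^\infty$ diffeomorphism $f$ of the fluid domain, with topological entropy $h(r)$. We write $h_{\rm rods}$ for the entropy of the braid and put
$$h_{\rm thin}=\liminf_{r\to0}h(r).$$

**Remark.** We bound the growth rate of material lines, which is the quantity measured in [9]. It bounds the entropy by Yomdin's inequality [13]: for a $C^\infty$ map $f$ of a compact surface and a smooth arc $\gamma$,
$$\limsup_{q\to\infty}\tfrac1q\log\operatorname{length}(f^q\gamma)\le h(f).$$
The underlying estimate is local, so a smooth boundary causes no difficulty.

**Remark.** Our general bound (Theorem 6) applies to all *admissible* words. In such a word each generator occurs with only one sign. In addition, if $c_i=0$, then $\sigma_i^{\pm1}$ is never performed twice in succession. The second condition is empty for odd $n$.

### 2.1 Three rods

The mixer $\sigma_1^k\sigma_2^{-\ell}$ is *counter-rotating* if $k\ell>0$ and *co-rotating* if $k\ell<0$. Its Burau matrix has trace $2+k\ell$. Thus $h_{\rm rods}=\log\lambda$, where $\lambda+\lambda^{-1}=|2+k\ell|$ with $\lambda>1$ if $|2+k\ell|>2$, and $\lambda=1$ otherwise [9, 10]. Put $\chi=1+\sqrt2$.

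**Theorem 1.** *For every $a\in(0,\frac12)$ and all nonzero integers $k,\ell$, the mixer $\sigma_1^k\sigma_2^{-\ell}$ satisfies*
$$h_{\rm thin}>h_{\rm rods}\qquad\text{and}\qquad h_{\rm thin}\ge(|k|+|\ell|-4)\log\chi .$$
*If $|k|+|\ell|\le6$, then $h_{\rm thin}\ge\log\mu$ with $\mu$ as in Table 1.*

**Table 1.** The braid's stretch factor $\lambda$ and the proved thin-rod factor $\mu$. The order of the two exponents is immaterial.

| absolute exponents | counter-rotating $\lambda$ | $\mu$ | co-rotating $\lambda$ | $\mu$ |
|---|---|---|---|---|
| 1, 1 | 2.618 | 3.052 | 1 | 2.755 |
| 1, 2 | 3.732 | 4.236 | 1 | 2.414 |
| 1, 3 | 4.791 | 5 | 1 | 2.414 |
| 1, 4 | 5.828 | 7 | 1 | 3 |
| 1, 5 | 6.854 | 17 | 2.618 | 8 |
| 2, 2 | 5.828 | 6.25 | 1 | 2.414 |
| 2, 3 | 7.873 | 12 | 3.732 | 4 |
| 2, 4 | 9.899 | 24 | 5.828 | 9 |
| 3, 3 | 10.908 | 36 | 6.854 | 16 |

For $\sigma_1\sigma_2^{-1}$ this gives $h_{\rm thin}>1.115$, against $h_{\rm rods}\approx0.962$. The relative gap $(h-h_{\rm rods})/h$ therefore exceeds 13% for all small $r$. Even the finite-order braid $\sigma_1\sigma_2$ has $h_{\rm thin}>1.013$. For either sign, $h_{\rm rods}/h_{\rm thin}\to0$ as $|k|+|\ell|\to\infty$.

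### 2.2 Four rods

The smallest gap reported in [9] is 0.2%. It belongs to $\sigma_1\sigma_3\sigma_2^{-1}$, which has a positive Burau eigenvalue and $h_{\rm rods}\approx1.317$. With thin rods this gap also exceeds 13%.

**Theorem 2.** *For every $a\in(0,\frac13)$, the mixer $\sigma_1\sigma_3\sigma_2^{-1}$ satisfies $h_{\rm thin}\ge\log4.6>1.526$.*

## 3. Proving the gap

Fix $a$ and an admissible word. All asymptotic notation refers to $r\to0$. We use the scales
$$\varepsilon=1/\log(1/r),\qquad \rho=\varepsilon^2,\qquad\delta=\varepsilon^{1/2}.$$

### 3.1 Where the trails go – slow drift

Let $z_j(t)$ be the rod centres and $u$ the fluid velocity. The Stokes Green tensor $G(x,z)$ of the disc is the sum of a smooth term and the Stokeslet $S(x-z)$, where
$$S(y)=\frac1{4\pi}\Big(-\log|y|\,I+\frac{y\otimes y}{|y|^2}\Big).$$

**Lemma 3.** *Uniformly for $x$ in a compact subset of the open disc, at distance at least $\rho/2$ from all rod centres,*
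$$u=\varepsilon V+O\big(\varepsilon^2\log(1/\varepsilon)\big),\qquad V(x,t)=4\pi\sum_jG(x,z_j)\dot z_j .$$
*In particular $u=O(\varepsilon\log(1/\varepsilon))=o(\delta)$ there.*

*Proof.* For vectors $F_j$, the field
$$v(x)=\sum_j\big(1+\tfrac14r^2\Delta_z\big)G(x,z_j)F_j$$
solves the Stokes equations and vanishes on the wall. On $|y|=r$ we have $(1+\frac14r^2\Delta)S=\frac1{4\pi}(\varepsilon^{-1}+\frac12)I$. On rod $i$, therefore,
$$v(x)=\tfrac1{4\pi}(\varepsilon^{-1}+\tfrac12)F_i+R_i(x).$$
Here $R_i$ is linear in the $F_j$ and divergence-free, with $C^1$ norm $O(\max|F_j|)$ on a fixed neighbourhood of $z_i$. Choose the $F_j$ so that $\frac1{4\pi}(\varepsilon^{-1}+\frac12)F_i+R_i(z_i)=\dot z_i$. This system is diagonally dominant for small $\varepsilon$, and gives $F_i=4\pi\varepsilon\dot z_i+O(\varepsilon^2)$. Hence $v$ has the stated expansion.

On rod $i$, the difference $u-v$ equals $R_i(z_i)-R_i(x)$. This field has a stream function vanishing to second order at $z_i$. Cutting that function off between radii $r$ and $2r$ gives a divergence-free extension with Dirichlet integral $O(r^2)$. A Stokes flow minimises the Dirichlet integral among such extensions, so $\|\nabla(u-v)\|_2=O(r)$.

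Extend $u-v$ into the rods by $R_i(z_i)-R_i$. Poincaré's inequality on the disc gives $\|u-v\|_2=O(r)$. The components of $u-v$ are biharmonic in the fluid, so the interior estimate on a ball of radius $\rho/4$ gives $|u-v|=O(r/\rho)$. This is smaller than every power of $\varepsilon$. ∎

Fix $\theta\in(0,\pi/2)$. The four points of each circle at angle $\theta$ from its nodes are *gates*. They cut the union of the circles into *pieces*: a *window* around each node and a *corridor* on each half circle. A *passage* is the motion of one rod from a gate to its next gate, including any rest at a node. The two moving rods are antipodal, so during a passage all other rods keep a fixed distance from its piece.

Suppose rods pass a gate $g\in C_j$ at times $t_0<t_1$. With $\mathbf n$ the outward normal to $C_j$ at $g$, define the *drift*
$$D(g;t_0,t_1)=\int_{t_0}^{t_1}V(g,t)\cdot\mathbf n\,dt .$$
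Between these times the rods together sweep each circle $C_i$ a whole number $p_i$ of times, counted positive counter-clockwise. Admissibility gives $p_j\ne0$. For real $c$ put
$$\Psi_c(x)=\log|x-c|^2-\log|1-cx|^2+\frac{(1-|x|^2)(1-c^2|x|^2)}{|1-cx|^2}.$$
This is the stream function of a rotlet at $c$ in the disc [14]. It is biharmonic away from $c$ and vanishes to second order on the wall. On $C_j$ it is a function of $X=\operatorname{Re}x$ alone.

**Lemma 4.** *With derivatives taken along $C_j$,*
$$D(g;t_0,t_1)=\pi a\,(\operatorname{Im}g)\sum_ip_i\,\frac{d\Psi_{c_i}}{dX}(g).\tag{1}$$
*For all but countably many $\theta$, no drift vanishes. If $n=3$ and only $p_j$ is nonzero, then $D>0$ on the half of $C_j$ along which rods approach the middle node, and $D<0$ on the other half.*

*Proof.* Let $x$ lie outside $C_i$. As functions of $y$, the rows of $G(x,y)$ are Stokes flows inside $C_i$, so their vorticities are harmonic. Green's theorem and the mean value property give
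$$4\pi\oint_{C_i}G(x,y)\,dy=4\pi^2a^2\operatorname{curl}_yG(x,c_i)=\pi a^2\,\nabla^\perp\Psi_{c_i}(x),$$
where $\nabla^\perp=(-\partial_2,\partial_1)$. The second equality holds because both sides are Stokes flows with the same singularity and no slip at the wall. By continuity the identity also holds for $x\in C_i$. On $C_j$ we have $\mathbf n\cdot\nabla^\perp\Psi=a^{-1}(\operatorname{Im}x)\,d\Psi/dX$, which proves (1).

The sum in (1) is a rational function of $X$. For real $b$ outside $C_j$, the restriction of $|x-b|^2$ to $C_j$ is affine in $X$, with zero
$$X(b)=c_j+\tfrac a2(\tau+\tau^{-1}),\qquad \tau=(b-c_j)/a.$$
Distinct such $b$ give distinct zeros. Only the logarithms in $\Psi$ contribute residues. So the sum has residue $p_i$ at $X(c_i)$ for $i\ne j$, and residue $-p_j$ at $X(1/c_j)$ if $c_j\neq0$. By admissibility one of these is nonzero. Each integer vector $(p_i)$ therefore excludes only finitely many $\theta$.

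For $n=3$, consider $C_2$, where $c_2=a$. Put $s=|x|^2=2aX<1$ and $\alpha=a^2<\frac14$. Then $|1-ax|^2=1-(1-\alpha)s$, and
$$\frac{d\Psi_a}{ds}=\frac{(1-s)\,\big(1-3\alpha+\alpha(1-\alpha)s\big)}{\big(1-(1-\alpha)s\big)^2}>0 .$$
So $D$ has the sign of $p_2\operatorname{Im}g$, which is the claim. The symmetry $x\mapsto-x$ gives the claim for $C_1$. ∎

From now on $\theta$ is chosen so that no drift vanishes. Fix a time $T$ longer than any passage.

Let $\xi,\zeta$ be Cartesian coordinates centred on a rod, with the $\xi$-axis tangent to its circle and pointing in the direction of motion. The rod's *box* is the diamond $|\xi|+|\zeta|\le\rho$. It moves continuously, since all tangents at nodes are vertical. Its *rear* is the part of its boundary where $\xi\le0$.

A fluid particle is *free* when it is not in the interior of any box. By Lemma 3, a particle near the circles that remains free moves only $o(\delta)$ in time $T$. We need no further information about the flow inside a box.

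Suppose a particle lies on the rear of a box at time $\tau$, within $2\delta$ of a gate $g$. The rod passes $g$ at a time $t_0=\tau+O(\delta)$. We give the particle the *label* $(g,t_0)$.

**Lemma 5.** *For small $r$, this particle stays outside all boxes during $(\tau,\tau+T]$. For a fixed short time it keeps $\xi\le0$ relative to the rod it has left. If a rod passes $g$ at a time $t_1>t_0$, then for $|t-t_1|\le\delta^{1/2}$ and $t\le\tau+T$ the particle's signed distance from the circle is*
$$\varepsilon\big(D(g;t_0,t_1)+o(1)\big).\tag{2}$$

*Proof.* For a free particle within a small fixed distance $\eta_0$ of the moving rod, Lemma 3 gives
$$\dot\xi=-\pi a+O(\eta_0)+o(1),\qquad\dot\zeta=O(\eta_0)+o(1).\tag{3}$$
So $\xi$ decreases and $|\xi|+|\zeta|$ increases until the rod is a fixed distance away.

As long as the particle $x(t)$ stays free, it stays within $O(\delta)$ of $g$. At times more than $\delta^{1/2}$ from every passing time of $g$, the bound $|\nabla_xG|\le C/|x-z|$ gives $V(x(t),t)-V(g,t)=O(\delta^{1/2})$. The remaining times contribute $O(\delta^{1/2}\log(1/\varepsilon))$ to the integral of either term. Hence
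$$x(t)-x(\tau)=\varepsilon\int_\tau^tV(g,t')\,dt'+o(\varepsilon).$$
Since $x(\tau)$ is within $\rho=o(\varepsilon)$ of the circle, (2) holds up to the first new contact with a box.

Such a contact would occur within $O(\delta)$ of a passing time $t_1$, and within $\rho$ of the circle. This contradicts (2), because $D\ne0$. Up to periodicity only finitely many drifts are involved, so the estimates are uniform. ∎

### 3.2 Why there is a gap – folds that are never pulled tight

Let $P$ be a passage through a piece $\Gamma$. Take a round disc $U$, centred at the node or at the midpoint of the corridor, that extends slightly beyond the gates of $\Gamma$. Continue the path of $P$ along the circles, in both directions, to $\partial U$. The resulting simple arc $\beta$ cuts $U$ into two sides.

An earlier passage $Q$ through $\Gamma$ has an entry label and an exit label. To each such label $(g,t_0)$ we assign a *reference point*:

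- If $P$ does not pass $g$, the reference point is $g$.
- If $P$ passes $g$ at time $t_1$, it is $g+\eta\operatorname{sgn}D(g;t_0,t_1)\,\mathbf n$, where $\eta>0$ is small and fixed.

We say that $P$ *crosses* $Q$ if $\beta$ separates the two reference points of $Q$. This relation does not depend on $r$, and it can be read off from (1). Let $P^+$ be the next passage of the rod that makes $P$.

**Theorem 6.** *Repeat an admissible word periodically for all time. Suppose that its passages have weights $w(P)\ge0$, not all zero, which are multiplied by $\mu>1$ under a shift of one period and satisfy*
$$w(P^+)\le w(P)+2\sum_{Q:\ P\text{ crosses }Q}w(Q).\tag{4}$$
*Then $h_{\rm thin}\ge\log\mu$.*

The proof counts folds carried by the rods. When a rod is at a gate, a *hook* on it is a material arc with these properties: its endpoints lie on the rear of the box, the rest lies in the interior of the box, and it has odd intersection number with the path ahead of the rod. A hook has length at least $\rho/2$. A particle is *marked* if it belonged to a hook at most $T$ time units ago.

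> $(\ast)$ A marked free particle within $\delta$ of a gate has a label at that gate.

To see this, go back to the time when it was last in the hook or last left the interior of a box. It was then within $2\delta$ of the gate. By (3), particles there leave a box only through its rear.

A *strand* in $\Gamma$ is a material arc with labelled endpoints, whose particles are marked and free and were last in a box during a passage through $\Gamma$. It lies within $o(\delta)$ of $\Gamma$. Between passages through $\Gamma$, a rod comes that close only near a gate. By $(\ast)$ and Lemma 5, a strand whose particles remain marked is therefore still a strand when the next passage begins.

**Lemma 7.** *At the start of a passage $P$, let $\gamma$ be a hook on its rod, or a strand left by earlier passages through its piece. Suppose $\gamma$ stays marked during $P$. Then at the end of $P$, either*

1. *$\gamma$ is a strand, or*
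2. *$\gamma$ consists of a strand, a middle arc and another strand, and both cutting points have the exit label of $P$.*

*If $\gamma$ was a hook, or a strand whose endpoints have reference points on opposite sides of $\beta$, then the second case holds and the middle arc contains a hook.*

*Proof.* During $P$ each particle of $\gamma$ is free or in the box of this rod, so $\gamma$ stays within $o(\delta)$ of the piece. Its endpoints never re-enter a box, by Lemma 5.

Let $B$ be the box at the end of $P$. At that time every free particle of $\gamma$ near the exit gate has a label, by $(\ast)$. If the label is an earlier one, (2) puts the particle at a distance of order $\varepsilon$ from the circle. If it is the exit label of $P$, then $\xi\le0$. Two facts follow:

- Every point of $\gamma\cap\partial B$ is on the rear and has the exit label of $P$.
- The arc $\gamma$ meets the part of $\beta$ ahead of the rod only in the interior of $B$.

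If $\gamma$ misses the interior of $B$, we are in case 1. Otherwise we cut it at its first and last points in $B$ and obtain case 2.

For the final assertion, let $\beta_t$ be the part of $\beta$ from the rod's centre forward to $\partial U$. It suffices to show that $\gamma$ has odd intersection number with $\beta_t$ at the end of $P$. Only finitely many components of $\gamma\cap\operatorname{int}B$ reach $\beta_t$. One of them must then have odd intersection number, and its closure is a hook.

If $\gamma$ starts as a hook, the number is initially odd. The arc never meets the rod's centre or $\partial U$. Its endpoints stay near the entry gate and behind the rod, so they never meet $\beta_t$. The parity is therefore constant.

If $\gamma$ starts as a strand, join each endpoint to its reference point by a moving straight segment. We claim that these segments avoid the rod's centre. This is clear at a gate that $P$ does not pass. Consider a gate passed at time $t_1$. For $|t-t_1|\le\delta^{1/2}$, the segment is almost normal to the circle, and by (2) both its ends lie on the same side. It therefore misses the circle. At other times the rod is at least a constant times $\delta^{1/2}$ from the normal segment at the gate, while our segment is within $O(\delta)$ of it.

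The extended arc lies in $U$ and has fixed endpoints on opposite sides of $\beta$, so its intersection number with $\beta$ is odd. At the start of $P$ it misses the part of $\beta$ behind the rod, by $(\ast)$ and (2). Its intersection number with $\beta_t$ is thus odd at the start, and hence throughout $P$. At the end the added segments miss $\beta_t$, so the number for $\gamma$ itself is odd. ∎

*Proof of Theorem 6.* A *trail* of $Q$ is a finite family of strands such that, among the labels of their endpoints, the entry and exit labels of $Q$ each occur an odd number of times and all others an even number of times. Lemma 7 has three consequences.

- A hook entering $Q$ yields a hook leaving $Q$ and two trails of $Q$, each a single strand.
- After a later passage $P$ through the same piece, a trail of $Q$ still contains a trail of $Q$, because new labels appear in pairs.
- If $P$ crosses $Q$, some strand of the trail has reference points on opposite sides. The trail then also yields a hook leaving $P$.

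The arcs produced have disjoint interiors. The last two statements hold provided that $P$ ends within time $T$ of the start of $Q$.

Place one smooth hook on each moving rod at its first gate after time $0$. For $r$ small, depending only on the mixer and $T$, the steps above can be repeated indefinitely. They produce $M(P)\ge1$ hooks at the start of each passage, where
$$M(P^+)=M(P)+2{\sum}'M(Q).\tag{5}$$
The sum runs over the passages $Q$ crossed by $P$ that start after time $0$ and within time $T$ of the end of $P$.

Let $t(P)$ be the starting time of $P$. Fix $\omega>0$ and put $\tilde w(P)=w(P)e^{-\omega t(P)}$. Since $t(P^+)>t(P)>t(Q)$, the weights $\tilde w$ satisfy (4) strictly whenever its left side is positive. By periodicity we can choose $T$ so that they still satisfy (4) with the sum truncated at $T$.

Scale $\tilde w$ so that it is at most $1$ on passages starting in $[0,2T]$. Induction using (5) gives $M\ge\tilde w$ from then on. The total length of the images of the initial hooks therefore grows at a rate of at least $\log\mu-O(\omega)$ per period. Yomdin's inequality gives the same bound for $h(r)$. Let $r\to0$ and then $\omega\to0$. ∎

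### 3.3 When there is a gap – counting crossings

Consider $\sigma_1^k\sigma_2^{\pm\ell}$. By symmetry and a shift of the time origin we may assume $1\le k\le\ell$. A *block* is a maximal run of one generator. Passages through windows are of three kinds. A *through* passage stays on one circle and does not stop. A *resting* passage waits at an end node for a whole block. A *transition* changes circles at the middle node.

**Lemma 8.** *The following crossings occur.*

- (a) *At an end node, a passage crosses all earlier passages of the same kind.*
- (b) *At the middle node, a through passage crosses the earlier through passages of its block, and the transition that opens the block.*
- (c) *A transition crosses the through passages, at the middle node, of the block it closes.*
- (d) *For counter-rotation, a transition crosses all earlier transitions in the opposite direction.*
- (e) *For $\sigma_1\sigma_2$, a transition crosses all earlier transitions in the same direction.*

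*Proof.* (a) The two gates are complex conjugates. For passages of the same kind, the numbers $p_i$ are the same at both gates. By (1), one reference point is inside the circle and the other is outside.

(b) Let $C$ be the circle of the block. By the last part of Lemma 4, reference points of labels from this block are outside $C$ at the entry gate and inside $C$ at the exit gate. The opening transition entered by a gate on the other circle, which is also outside $C$.

(c) The entry reference point is again just outside $C$. The exit gate of the through passage is not used by the transition, so it lies on the same side of $\beta$ as the inside of $C$.

(d) The gates of two opposite transitions alternate around the window.

(e) Here $\beta$ has a cusp, and it separates a wedge between the circles from both of their interiors. Its gates are exchanged by $x\mapsto-\bar x$, and $p_1=p_2$ takes the same value at both. Since $\Psi_{-a}+\Psi_a$ is invariant under this reflection, (1) gives opposite drifts. Exactly one reference point is therefore in the wedge. ∎

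*Proof of Theorem 1.* We keep weights constant along corridors. Number the generators of a block $1,\dots,L$. Let $m_j$ and $o_j$ be the weights entering and leaving the passage through the middle window that ends during generator $j$. Thus $m_{L+1}$ is the $m_1$ of the next block.

The weight $o_j$ goes on to the end window. It returns as $m_{j+2}$ if $j<L$, and as the $m_2$ of the next period if $j=L$. Put $\kappa=\sum_{q\ge1}\mu^{-q}=1/(\mu-1)$, and use primes for the preceding block. By Lemma 8(a)–(d), the following inequalities imply (4):
$$o_j\le m_j+2\sum_{i<j}m_i\qquad(2\le j\le L),\tag{6}$$
$$m_{j+2}\le o_j+2\sum_{i<j}o_i+2\kappa\sum_{i<L}o_i\qquad(1\le j<L),\tag{7}$$
$$\mu m_2\le(1+2\kappa)\,o_L,\tag{8}$$
$$o_1\le m_1+2\sum_{i=2}^{L'}m_i'+2(1+\kappa)m_1'.\tag{9}$$
The last term of (9) is present only for counter-rotation. To *start* a block with $(m_1,o_1,m_2)$ will mean to define its other weights by equality in (6) and (7), omitting the $\kappa$ term. Weights not otherwise specified are zero.

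*Both signs.* Start a block with $(1,1,0)$ and put $o_0=0$. Taking differences gives
$$o_{j+1}-o_j=m_{j+1}+m_j,\qquad m_{j+2}-m_{j+1}=o_j+o_{j-1}.$$
So $s_j=o_j+m_{j+1}$ satisfies $s_{j+1}=2s_j+s_{j-1}$ with $s_0=s_1=1$. Also $d_j=o_j-m_{j+1}$ satisfies $d_{j+1}=-d_{j-1}$, so $d_j=\pm1$. Since $\chi^2=2\chi+1$, induction from $s_2=3$ and $s_3=7$ gives
$$\min(o_j,m_{j+1})=\tfrac12(s_j-1)\ge\chi^{j-2}\qquad(j\ge2).$$
Write $b_L$ for this value of $m_{L+1}$, so that $b_2,b_3,b_4=1,4,9$. If $k\ge2$, start every block with a multiple of $(1,1,0)$. This allows $\mu=b_kb_\ell\ge\chi^{k+\ell-4}$.

Alternatively, for $\ell\ge2$, start the long block with $(0,0,1)$ and reset $m_{\ell+1}$ to zero. This shifts the previous solution by one step. Hence $o_\ell=1,2,3,8$ for $\ell=2,3,4,5$, and $o_\ell\ge\chi^{\ell-3}$. By (8) we may take $\mu=o_\ell$ when $\ell\geq3$. We may also take $\mu=\chi$, since then $1+2\kappa=\chi$.

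The linear bound is trivial for $k+\ell\le4$, so these two constructions prove it in all cases. They also give every co-rotating entry of Table 1 except the first.

If $N=k+\ell\ge7$, then $\chi^{N-4}>\lfloor N^2/4\rfloor+2>\lambda$. Indeed $\chi^3>14$, and increasing $N$ by one less than doubles the middle expression. It remains to establish the rest of Table 1, where $\mu>\lambda$ in every entry.

*Counter-rotation, $k\ge2$ and $\ell\ge3$.* Start a block with $(1,2,0)$. For $L=2,3,4$ we get $m_{L+1}=2,6,12$, and (9) allows the next $o_1$ to be as large as $4,12,30$. So the next block can start with $m_{L+1}$ times $(1,2,0)$. This gives $\mu=12,24,36$ for $(k,\ell)=(2,3),(2,4),(3,3)$.

*Counter-rotation, $k=1$ and $\ell\ge2$.* Start the long block with $(0,1,0)$. Since $m_1'=m_{\ell+1}/\mu$ and $(1+\kappa)/\mu=\kappa$, condition (9) reads $1\le2\kappa m_{\ell+1}$. For $\ell=3,4,5$ we have $m_{\ell+1}=2,3,8$, which gives $\mu=5,7,17$. For $\ell=2$, keep the $\kappa$ term in (7). Then $m_3=1+2\kappa$, which gives $\mu=2+\sqrt5$.

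*Equal short blocks.* Let each block have $\nu=\sqrt\mu$ times the weights of the one before, and set $m_1=1$. For counter-rotation take $o_1=1+2\kappa\nu$, as (9) allows.

- For $k=\ell=2$, put $m_2=o_2=0$. Condition (7) is $\nu\le(1+2\kappa)(1+2\kappa\nu)$. It holds at $\nu=2.5$, where the right side exceeds $2.69$.
- For $k=\ell=1$, condition (8) is $\nu^3\le(1+2\kappa)(1+2\kappa\nu)$. It holds at $\nu=1.747$, where the left side is below $5.332$ and the right side exceeds $5.336$.

For $\sigma_1\sigma_2$, Lemma 8(e) allows $o_1=1+2\kappa$ instead. Condition (8) becomes $\nu^3\le(1+2\kappa)^2$. It holds at $\nu=1.66$, where the left side is below $4.575$ and the right side exceeds $4.576$. ∎

*Proof of Theorem 2.* The word is admissible. Each generator occurs once per period, so two passings of a gate are a whole number of periods apart, and $p_1=p_3$. The proof of Lemma 8(a) applies at the end nodes, and that of Lemma 8(d) applies at the two inner nodes.

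On $C_2$, the function $\Psi_0$ is constant and $\Psi_{-2a}+\Psi_{2a}$ is even in $X$. By (1), the drifts at the two gates of a corridor of $C_2$ are opposite. Every passage through such a corridor therefore crosses all earlier ones, which multiplies the weight by $1+2\kappa$.

Give the two inner windows the same weights. In one period, let $y$ enter from the outer circle and $z$ from $C_2$. A rod leaving along $C_2$ reaches the other inner window in the same period. A rod arriving from $C_2$ visits the end node and returns two periods later. So (4) holds if
$$z\le(1+2\kappa)(y+2\kappa z),\qquad \mu^2y\le(1+2\kappa)\big(z+2(1+\kappa)y\big).$$
Take $\mu=4.6$, so that $\kappa=5/18$, and take $y=1$, $z=11.4$. The right sides exceed $11.407$ and $21.7$, while $\mu^2=21.16$. ∎

## 4. Discussion

The braid entropy measures a material line after it has been pulled tight around the rods. Theorem 6 counts folds without any such cancellation. For the mixers of Theorems 1 and 2 the count grows at a strictly higher exponential rate, so the folds that tightening would remove do carry entropy. For thin rods, this establishes the link between secondary folding and the gap that was conjectured in [9, 10].

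The sign of the Burau eigenvalue does not control the gap in this regime. Both signs give a gap, and the relative gap approaches 100% for long words in the family. The crossing count also behaves correctly when a word is written twice: the bound doubles, whereas the Burau sign always becomes positive.

These results do not conflict with the simulations in [9], which used rods of a fixed size. Our small parameter is $1/\log(1/r)$. We have not estimated how small $r$ must be, and the threshold may lie far below practical radii. Why the gap for $\sigma_1\sigma_2^{-1}$ is so small at moderate radii remains open, but the explanation must involve the thickness of the rods.

We have proved only lower bounds, and the weights behind Table 1 were chosen to be easy to check. It is open whether $h(r)$ converges as $r\to0$, and whether a complete count of crossings gives the limit.

## References

1. Boyland PL, Aref H, Stremler MA. Topological fluid mechanics of stirring. J Fluid Mech. 2000;403:277–304.
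2. Finn MD, Cox SM, Byrne HM. Topological chaos in inviscid and viscous mixers. J Fluid Mech. 2003;493:345–361.
3. Binder BJ, Cox SM. A mixer design for the pigtail braid. Fluid Dyn Res. 2008;40:34–44.
4. Finn MD, Thiffeault JL. Topological optimisation of rod-stirring devices. SIAM Rev. 2011;53:723–743.
5. Smith SA, Warrier S. Reynolds number effects on mixing due to topological chaos. arXiv:1603.02234.
6. Gouillart E, Thiffeault JL, Finn MD. Topological mixing with ghost rods. Phys Rev E. 2006;73:036311.
7. Boyland PL. Topological methods in surface dynamics. Topology Appl. 1994;58:223–298.
8. Meiwes M. Topological entropy and orbit growth in link complements. arXiv:2308.06047.
9. Tumasz SE, Thiffeault JL. Estimating topological entropy from the motion of stirring rods. arXiv:1208.0785.
10. Tumasz SE, Thiffeault JL. Topological entropy and secondary folding. arXiv:1204.6730.
11. Dowdall S. Dilatation versus self-intersection number for point-pushing pseudo-Anosov homeomorphisms. J Topol. 2011;4:942–984.
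12. Rom-Kedar V. Homoclinic tangles – classification and applications. Nonlinearity. 1994;7:441–473.
13. Yomdin Y. Volume growth and entropy. Israel J Math. 1987;57:285–300.
14. Meleshko VV, Aref H. A blinking rotlet model for chaotic advection. Phys Fluids. 1996;8:3215–3217.
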